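\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{times}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\Red}{Red}
\newcommand\flr[1]{\lfloor #1 \rfloor}
\def\Pr{\mathbf{Pr}}
\newcommand{\Ex}{\mathbf{E}}
\def\tilde{\widetilde}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{A short proof of the phase transition for\\ van Kampen 2-complexes in random groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tsai proved \cite{Tsa24} that the existence of a reduced van Kampen 2-complex of a prescribed geometric form in a random group undergoes a phase transition at an explicit density. In this article, we give a short and self-contained proof, valid at all densities.

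Below the transition, Hall's marriage theorem takes care of repeated relators, and also yields Tsai's isoperimetric inequality for non-reduced 2-complexes. Above the transition, we resample one reduced filling outside a bounded set of edges and compute one second moment.
\end{abstract}
\tableofcontents

\section{Introduction}

\paragraph{Random groups.}
In the density model of M.~Gromov \cite[9.B]{Gro93}, the generators of a group are fixed and exponentially many long relators are drawn at random. We use the permutation invariant version of the model, studied by T.-H.~Tsai in \cite{Tsa21}.

Let $X_m$ be a set of $m\geq 2$ generators and put $q=2m-1$. The cyclically reduced words on $X_m^\pm$ with at most $\ell$ letters form a set $B_\ell$ of cardinality $q^{\ell+O(1)}$. An event holds \textit{asymptotically almost surely} (a.a.s.) when its probability tends to $1$ as $\ell\to\infty$.

\begin{defi}[{\cite[9.B]{Gro93}, \cite{Tsa21}}]
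For each $\ell$, let $R_\ell$ be a random subset of $B_\ell$ whose law is invariant under all permutations of $B_\ell$. If $\log_{|B_\ell|}|R_\ell|$ tends to $d$ in probability, we call $G_\ell(m,d)=\langle X_m\,|\,R_\ell\rangle$ a \textbf{random group at density $d$}.
\end{defi}

We take $d\in[0,1]$. In the remaining case $d=-\infty$ there is a.a.s.\ no relator, and nothing to prove.

\paragraph{Isoperimetric inequalities.}
Gromov \cite{Gro93} and Y.~Ollivier \cite{Oll04} deduced the hyperbolicity of random groups at density $d<1/2$ from an isoperimetric inequality for reduced van Kampen diagrams. Non-planar complexes were considered by T.~Odrzyg\'o\'zd\'z \cite{Odr21}, and non-reduced ones by D.~Gruber and J.~Mackay \cite{GM21} in the triangular model. Tsai's version, stated by him for $d<1/2$, is the following.\footnote{Statement numbers in \cite{Tsa24}, and our comments on its proofs, refer to the arXiv text.} Here $|Y|$ counts faces and $|Y^{(1)}|$ counts edges. The reduction degree $\Red$ and the complexity are recalled in Section \ref{sec inequality}.

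\begin{thm}[{\cite[Theorem 1.4]{Tsa24}}]\label{inequality}
Fix $\varepsilon>0$ and $K>0$. Then a.a.s.\ the inequality
\[|Y^{(1)}|+\Red(Y,\varphi)\geq(1-d-\varepsilon)|Y|\ell\]
holds for all van Kampen 2-complexes $(Y,\varphi)$ of $G_\ell(m,d)$ that have complexity $K$.
\end{thm}

\paragraph{The phase transition.}
Call a 2-complex \textit{fillable} by a presentation, or by its set of relators, if it underlies a \textit{reduced} van Kampen 2-complex of that presentation. A \textit{geometric form} $(Y,\lambda)$ is a 2-complex with lengths on its edges, and subdividing it at scale $\ell$ gives a 2-complex $Y_\ell$. Its \textit{critical density} $\dens_cY$ is the least ratio of total edge length to number of faces in a sub-2-complex (Definition \ref{form}). Our purpose is to reprove the main result of \cite{Tsa24}.

\begin{thm}[{\cite[Theorem 1.5]{Tsa24}}]\label{main}
Consider random groups $G_\ell(m,d)$ and 2-complexes $Y_\ell$ of geometric form $(Y,\lambda)$.
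\begin{enumerate}[(i)]
\item For $d<1-\dens_cY$, the probability that $Y_\ell$ is fillable by $G_\ell(m,d)$ tends to $0$.
\item For $d>1-\dens_cY$, this probability tends to $1$, provided that $Y_\ell$ is fillable by $B_\ell$ for all large $\ell$.
\end{enumerate}
\end{thm}

In both assertions, much of the work in \cite{Tsa24} comes from the fact that several faces may carry the same relator.

For (i), Tsai follows Ollivier's method, as do \cite{Odr21} and \cite{GM21}. The relators are sorted by multiplicity, the free letters of each are counted relative to this order, and the estimates for a chain of sub-2-complexes are combined by Abel summation. We observe instead that the condition given by the first moment is precisely the hypothesis of Hall's marriage theorem, whose conclusion gives the inequality at once (Lemma \ref{marriage}).

For (ii), Tsai counts all fillings, shows that those with a repeated relator are negligible, checks a small self-intersection condition, and applies the multidimensional intersection formula, which is proved separately in \cite{Tsa21}. We replace these four steps by the construction of one random filling (Lemma \ref{resample}) and a short moment computation. The random filling is reduced by construction, so its relators need not be distinct. This also removes the assumption $\dens_cY>1/2$, under which repeated relators are discarded in \cite[Lemma 3.8]{Tsa24}.

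Hall's theorem is the only result that we quote, and Remark \ref{without Hall} shows how to do without it.

\paragraph{Sources of the ideas.}
Abstract diagrams, and the counting of fillings through classes of linked letters, go back to Ollivier \cite{Oll04}. Labeling the edges around the vertices first and the arcs afterwards is taken from \cite[Lemma 3.7]{Tsa24}. Theorem \ref{main} is an analog of the threshold for small subgraphs of a random graph, due to B.~Bollob\'as \cite{Bol81}, for which the second moment is the classical tool. The weighted second moment of Section \ref{sec existence} is also known: we use it as presented by E.~Mossel, J.~Niles-Weed, N.~Sun and I.~Zadik \cite[Section 3.2]{MNSZ22}, and our estimate \eqref{spread} is a spread condition in the sense of M.~Talagrand \cite{Tal10}. What we believe to be new is the use of Hall's theorem, and the way of keeping a filling reduced by freezing finitely many edges.

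\section{Isoperimetric inequality from the marriage theorem}\label{sec inequality}

The goal of this section is Proposition \ref{first moment}, from which Theorem \ref{inequality} and Theorem \ref{main} (i) both follow.

\paragraph{Van Kampen 2-complexes.}
Our conventions are those of \cite{Tsa24}. The oriented edges and the oriented faces of a 2-complex $Y$ come in inverse pairs, called \textit{geometric} edges and faces, whose numbers are $|Y^{(1)}|$ and $|Y|$. The boundary $\partial f$ of an oriented face is a cyclically reduced loop with a starting point, and $\partial(f^{-1})=(\partial f)^{-1}$. All 2-complexes and sub-2-complexes are finite and non-empty, and each of their vertices and edges lies on some face.

A \textit{labeling} $\varphi$ assigns a letter of $X_m^\pm$ to each oriented edge, with $\varphi(e^{-1})=\varphi(e)^{-1}$. Write $\varphi(f)$ for the word read along $\partial f$. If each geometric face has an orientation $f$ with $\varphi(f)\in R$, we call $\varphi$ a \textit{filling} of $Y$ by $R$, and $(Y,\varphi)$ a \textit{van Kampen 2-complex} of $\langle X_m\,|\,R\rangle$. It is \textit{reduced} if $\varphi(f)\neq\varphi(f')$ whenever two distinct oriented faces $f,f'$ have the same $j$-th edge for some $j$. Thus $Y$ is fillable by $R$ when it has a reduced filling by $R$.

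\begin{defi}[Reduction degree, {\cite{GM21}, \cite[Definition 2.1]{Tsa24}}]
For an oriented edge $e$, a relator $r\in R$ and a position $j$, let $\nu(e,r,j)$ be the number of oriented faces that read $r$ and whose $j$-th edge is $e$. Set
\[\Red(Y,\varphi)=\sum_{e,r,j}\max\{\nu(e,r,j)-1,\,0\}.\]
\end{defi}

In particular, a reduced filling has $\Red(Y,\varphi)=0$.

\subsection{Uniform sets of relators}

Choose $\eta_\ell\to0$ such that a.a.s.\ $\log_{|B_\ell|}|R_\ell|$ is within $\eta_\ell$ of $d$. Conditioned on its cardinality, $R_\ell$ is uniformly distributed. To prove that an event holds a.a.s., it therefore suffices to treat, for each $\ell$, the least favorable cardinality in this window. From now on, $R_\ell$ is a uniform subset of $B_\ell$ of deterministic cardinality $n$, with
\[p:=\frac{n}{|B_\ell|}=q^{(d-1)\ell+o(\ell)}.\]
A set $A\subset B_\ell$ of $s\leq n$ words lies in $R_\ell$ with probability $\prod_{t=0}^{s-1}\frac{n-t}{|B_\ell|-t}$. Hence
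\begin{equation}\label{inclusion}
(1-s/n)^s\,p^s\leq\Pr(A\subset R_\ell)\leq p^s,
\end{equation}
and the upper bound is trivially true for $s>n$.

\subsection{Classes of abstract letters}

\begin{defi}[cf.\ \cite{Oll04}]
An \textbf{abstract van Kampen 2-complex} $\tilde Y$ on $Y$ gives each geometric face an orientation and a number. The numbers used form an interval $\{1,\dots,h\}$, and faces with the same number have the same boundary length. A filling by $R$ has \textbf{type} $\tilde Y$ if there are distinct $r_1,\dots,r_h\in R$ such that every face numbered $i$, with its chosen orientation, reads $r_i$.
\end{defi}

Every filling has a type, and a 2-complex with $k$ faces admits at most $(2k)^k$ types.

The \textit{abstract letter} $(i,j)$ stands for the $j$-th letter of $r_i$. It \textit{decorates} the geometric edge at position $j$ of every face numbered $i$. Two abstract letters are \textit{linked} if they decorate a common geometric edge. The equivalence relation generated by links divides the abstract letters into \textit{classes}. For $S\subset\{1,\dots,h\}$, let $N(S)$ be the set of classes that contain some $(i,j)$ with $i\in S$.

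Recall Hall's marriage theorem \cite{Hal35}: if any $t$ members of a finite family of finite sets have at least $t$ elements in their union, for every $t$, then one can choose an element in each member so that the chosen elements are distinct.

\begin{lem}\label{marriage}
Let $c\geq1$ be an integer. If $|N(S)|\geq c|S|$ for every $S\subset\{1,\dots,h\}$, then every filling $\varphi$ of type $\tilde Y$ satisfies
\[|Y^{(1)}|+\Red(Y,\varphi)\geq c|Y|.\]
\end{lem}

\begin{proof}
Apply Hall's theorem to the family made of $c$ copies of each set $N(\{i\})$. It lets us select $c$ abstract letters $(i,j)$ for each $i$, with at most one selected letter in each class. For each selected letter $(i,j)$ and each face numbered $i$, put a token on the geometric edge at position $j$ of that face. This uses $c|Y|$ tokens.

Suppose that a geometric edge receives $t\geq1$ tokens. The letters they come from are linked, so they are all the same letter $(i,j)$. Thus $t$ different faces read $r_i$ and run through this edge at position $j$. They all do so in the direction $e$ that carries the $j$-th letter of $r_i$. Hence $\nu(e,r_i,j)\geq t$, and the edge contributes at least $1+(t-1)=t$ to $|Y^{(1)}|+\Red(Y,\varphi)$.
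\end{proof}

\begin{rem}\label{without Hall}
The selection can also be made by hand. Let $\alpha_i$ be the number of faces numbered $i$, and select in each class one letter $(i,j)$ with $\alpha_i$ maximal. With $S_u=\{i:\alpha_i\geq u\}$, the number of tokens is $\sum_{u\geq1}|N(S_u)|\geq c\sum_{u\geq1}|S_u|=c|Y|$, and the second paragraph of the proof is unchanged. This double count is the counterpart of Ollivier's Abel summation.
\end{rem}

\paragraph{Probability of filling.}
A type that violates Hall's condition is unlikely to occur.

\begin{prop}\label{first moment}
Let $Y$ be a 2-complex with at most $k$ faces and let $c\geq1$ be an integer. The probability that $Y$ has a filling $\varphi$ by $R_\ell$ with $|Y^{(1)}|+\Red(Y,\varphi)<c|Y|$ is at most $(2k)^k\cdot2pq^c$.
\end{prop}

\begin{proof}
We may assume that $2pq^c\leq1$. By Lemma \ref{marriage}, the type of such a filling admits a set $S$, necessarily non-empty, with $|N(S)|<c|S|$. Fix such a type $\tilde Y$, and one such set $S$ for it.

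In a filling of type $\tilde Y$ by $B_\ell$, two linked letters are equal or inverse, according to the directions in which their faces run through the common edge. So one letter determines its whole class. Now spell the words $r_i$, $i\in S$, one letter at a time. A letter is forced if its class has already been met. Otherwise it has at most $q$ possible values since the word is reduced, or $q+1\leq2q$ if it begins a word. There are thus at most $2^{|S|}q^{|N(S)|}\leq(2q^c)^{|S|}$ possible tuples $(r_i)_{i\in S}$.

Each tuple consists of distinct words. By \eqref{inclusion}, a filling of type $\tilde Y$ by $R_\ell$ exists with probability at most $(2pq^c)^{|S|}\leq2pq^c$. It remains to sum over the types.
\end{proof}

\subsection{Proof of Theorem \ref{inequality}}

This subsection is not needed for Theorem \ref{main}. Cutting the 1-skeleton at its vertices of degree other than $2$ leaves \textit{maximal arcs}, and possibly some components that are circles. A 2-complex has \textit{complexity} $K$ \cite[Definition 2.2]{Tsa24} if it has at most $K$ faces and at most $K$ maximal arcs, and each face boundary runs through at most $K$ maximal arcs, counted with multiplicity.

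Let us count these 2-complexes when the faces have length at most $\ell$. The 1-skeleton has at most $K\ell$ edges, and it subdivides a graph with at most $2K$ edges, one for each maximal arc or circle. This leaves $O(\ell^{2K})$ possibilities. A face boundary is determined by its first edge, its length and its sequence of maximal arcs, which leaves $O(\ell^2)$ possibilities per face. So there are $O(\ell^{4K})$ 2-complexes to consider.

We may assume that $1-d-\varepsilon>0$. By Proposition \ref{first moment} with $c=\lceil(1-d-\varepsilon)\ell\rceil$, the inequality fails for some filling of one of them with probability at most $O(\ell^{4K})\,q^{-\varepsilon\ell+o(\ell)}$, which tends to $0$. \qed

\section{Phase transition for the fillability of 2-complexes}

We now turn to Theorem \ref{main}.

\subsection{Geometric forms and their densities}

\begin{defi}[{\cite[Definitions 3.1 and 3.2]{Tsa24}}]\label{form}
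A \textbf{geometric form} $(Y,\lambda)$ is a connected 2-complex $Y$ with a length $\lambda_e\in(0,1]$ on each geometric edge $e$, such that no face boundary is longer than $1$. The 2-complex $Y_\ell$ arises by replacing each $e$ with a path of $\flr{\lambda_e\ell}$ edges, which we call an \textbf{arc}. For a sub-2-complex $Z$ of $Y$, put
\[\dens Z=\frac{1}{|Z|}\sum_{e\textup{ in }Z}\lambda_e.\]
The \textbf{critical density} $\dens_cY$ is the minimum of $\dens Z$ over all $Z$.
\end{defi}

Fix a geometric form with $k$ faces, and take $\ell$ so large that every arc has an edge. Each sub-2-complex $Z$ of $Y$ gives a sub-2-complex $Z_\ell$ of $Y_\ell$. Set
\[a=\min_Z\frac{|Z_\ell^{(1)}|}{|Z_\ell|}=\ell\dens_cY+O(1),\qquad\theta=pq^a=q^{(d-1+\dens_cY)\ell+o(\ell)}.\]
Then $\theta\to0$ in case (i) of the theorem, and $\theta\to\infty$ in case (ii).

\paragraph{Proof of Theorem \ref{main} (i).}
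Let $Z$ attain the minimum $a$, and put $c=\flr{a}+1$. A reduced filling of $Y_\ell$ restricts to a reduced filling $\varphi$ of $Z_\ell$, for which $|Z_\ell^{(1)}|+\Red(Z_\ell,\varphi)=a|Z_\ell|<c|Z_\ell|$. By Proposition \ref{first moment}, such a filling by $R_\ell$ exists with probability at most $(2k)^k\cdot2q\theta$, which tends to $0$. \qed

\subsection{Resampling a reduced filling}

From a single reduced filling, we obtain a random one in which almost every edge has $q$ equally likely labels.

\begin{lem}\label{resample}
There is a constant $C$, depending only on $Y$, with the following property. If $Y_\ell$ is fillable by $B_\ell$, then there is a random reduced filling $\Phi$ of $Y_\ell$ by $B_\ell$ which takes any prescribed values on any set $E$ of geometric edges with probability at most $q^{C-|E|}$.
\end{lem}

\begin{proof}
Take a reduced filling $\varphi_0$ by $B_\ell$. We \textit{freeze} the following edges, meaning that they keep their label from $\varphi_0$:
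\begin{enumerate}[(a)]
\item the first and the last edge of every arc;
\item for each pair of oriented faces $f,f'$ of equal length with $\varphi_0(f)\neq\varphi_0(f')$, the $j$-th edges of $\partial f$ and $\partial f'$, for one position $j$ at which the two words differ.
\end{enumerate}
At most $M=2|Y^{(1)}|+4k^2$ edges are frozen, whatever the value of $\ell$. Run through the arcs one after another, each from one end to the other. Label each unfrozen edge uniformly at random among the letters that cancel neither the label of the previous edge nor, if the next edge is frozen, the label of the next edge. At least $2m-2>0$ letters are available. This defines $\Phi$.

Two cyclically consecutive edges of a face boundary do not cancel. If both are frozen, this is inherited from $\varphi_0$. If not, they are neighbors inside an arc by (a), and it holds by construction. So $\Phi$ is a filling by $B_\ell$. By (b), faces that read different words under $\varphi_0$ still do under $\Phi$, so $\Phi$ is reduced.

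At most $2M$ edges are frozen or immediately precede a frozen edge in their arc. Conditioned on all earlier choices, the label of any other edge is uniform among $q$ letters. The bound follows with $C=2M$.
\end{proof}

\subsection{Proof of Theorem \ref{main} (ii)}\label{sec existence}

Choose an orientation of each face of $Y_\ell$, and let $W\subset B_\ell$ be the set of words that these $k$ faces read under $\Phi$. Let $\mu$ be the law of $W$. It suffices to show that a.a.s.\ $R_\ell$ contains a set $A$ with $\mu(A)>0$.

Let $S$ be a set of $i$ words, with $1\leq i\leq k$. If $S\subset W$, then these words are read by $i$ different faces, which can be chosen in at most $k^i$ ways. Each choice prescribes $\Phi$ on a sub-2-complex with $i$ faces, hence on at least $ia$ edges. By Lemma \ref{resample},
\begin{equation}\label{spread}
\Pr(S\subset W)\leq k^iq^{C-ia}=q^C(kp/\theta)^i.
\end{equation}

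Consider the following function of $R_\ell$:
\[T=\sum_{A\subset R_\ell}\mu(A)\,p^{-|A|}.\]
A single face has density at most $1$, so $d>1-\dens_cY\geq0$ and $n\to\infty$. The lower bound in \eqref{inclusion} gives $\Ex(T)\geq(1-k/n)^k=1-o(1)$. The upper bound in \eqref{inclusion}, applied to $A\cup A'$, and then \eqref{spread} give
\begin{align*}
\Ex(T^2)&\leq\sum_{A,A'}\mu(A)\mu(A')\,p^{-|A\cap A'|}
\leq\sum_A\mu(A)\sum_{S\subset A}p^{-|S|}\,\Pr(S\subset W)\\
&\leq1+q^C\sum_{i=1}^k\binom ki\left(\frac k\theta\right)^i=1+o(1).
\end{align*}
By the Cauchy--Schwarz inequality, $\Pr(T>0)\geq\Ex(T)^2/\Ex(T^2)\geq1-o(1)$. When $T>0$, the set $R_\ell$ contains all the words of a reduced filling of $Y_\ell$. \qed

\begin{rem}
The starting points of the faces of $Y_\ell$ were fixed but arbitrary. If one prefers to let the filling choose them, the bound in (i) is multiplied by at most $\ell^k$ and still tends to $0$, while in (ii) one keeps the starting points of $\varphi_0$. Likewise, arcs of length $\lambda_e\ell+o(\ell)$, with faces of length at most $\ell$, only change $\theta$ by a factor $q^{o(\ell)}$. So Theorem \ref{main} holds under these conventions as well.
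\end{rem}

\end{document}
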